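\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[safe]{tipa}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
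\newcommand{\RR}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\shape}{\text{\normalfont\textesh}\,}
\newcommand{\hq}{\!\sslash\!}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\GRH}{\mathrm{GRH}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\QEll}{\mathrm{QEll}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\step}[1]{\quad\text{\small #1}}

\begin{document}

\title{Cyclification of Stacks and its Fixed Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sati and Schreiber proved that, for a global quotient by a discrete group, the extended inertia groupoid of Ganter, Rezk and Huan presents the inertia stack modulo rotation of loops. We remove the hypothesis on the stack. A single formula presents this \emph{cyclic inertia stack} for every smooth $\infty$-stack and every torus of rotations, and for every Lie groupoid and every connected Lie group.

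\smallskip
We then determine how the cyclic inertia stack sits in the full \emph{cyclification}, the free loop stack modulo rotation. For every smooth $\infty$-stack, the two have smoothly homotopy equivalent fixed loci under each compact Lie group that surjects onto the torus. For every proper Lie groupoid, the cyclic inertia stack is the torus-fixed locus of the cyclification in proper equivariant homotopy theory. Counterexamples show that the remaining hypotheses cannot be dropped.

\smallskip
As an application, the Tate K-theory of the cyclification of any smooth $\infty$-stack localizes to its cyclic inertia. For every compact orbifold it is quasi-elliptic cohomology, base-changed to $\ZZ((q))$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Overview}
\label{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
{\bf Cyclified stacks and their constant loops.}
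A smooth $\infty$-stack $\cX$ and a connected Lie group $T$ determine two stacks over $\BB T$. They are related by a comparison morphism, which comes from the map from $T$ to its shape $\shape T$:
\begin{equation}
\label{Comparison}
\underbrace{\Lambda_T\cX\;:=\;\Map(\shape T,\cX)\hq T}_{\text{cyclic inertia stack}}
\;\xrightarrow{\quad c\quad}\;
\underbrace{\Map(T,\cX)\hq T\;=:\;\Cyc_T\cX}_{\text{cyclification}} .
\end{equation}
We take these constructions from Sati and Schreiber \cite[\S 2.2]{SS22}. For $T=S^1$ they are the inertia stack and the free loop stack, each divided by rotation of loops. The main theorem of that article \cite[Thm.~2.3]{SS22} concerns good orbifolds, that is, quotients $X\hq G$ by a \emph{discrete} group. It states that
\begin{equation}
\label{OldTheorem}
\Lambda_{S^1}(X\hq G)\;\simeq\;\coprod_{[g]}X^g\hq\Lambda_g,
\qquad
\Lambda_g:=(C_g\times\RR)/\langle(g^{-1},1)\rangle ,
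\end{equation}
where $[g]$ runs over conjugacy classes and $C_g$ is the centralizer. The right side is the groupoid of Ganter, Rezk and Huan (GRH) \cite{Ganter07}\cite{Ganter13}\cite{Huan18a}, whose orbifold K-theory is quasi-elliptic cohomology $\QEll$.

\medskip
\noindent
{\bf Beyond good orbifolds?}
This leaves two questions. The first is one of scope. GRH-type groupoids have been \emph{defined} for arbitrary orbifolds and for actions of compact Lie groups \cite{Huan18a}, for tori of higher rank \cite{Huan18b}, and for inertia groupoids of topological groupoids \cite[\S 2]{Luecke22}. The equivalence \eqref{OldTheorem} covers none of these cases. Davies and Linskens \cite[\S 2]{DL25} have since given a related identification in global homotopy theory, for the classifying stacks of finite abelian groups.

The second question concerns the morphism $c$, since \eqref{OldTheorem} only describes its domain. In \cite[\S 1]{SS22} it is stated as an expectation that the K-theory of the \emph{full} cyclification reflects equivariant elliptic cohomology. For manifolds this is the theorem of Kitchloo and Morava \cite{KM04}, obtained by localizing to the rotation-fixed loops. For orbifolds, Lupercio and Uribe \cite{LU02} found the inertia groupoid as the strict fixed locus in a particular loop groupoid. But the homotopy fixed locus of the loop stack is $\cX$ itself and not its inertia \cite[Rem.~2.4]{SS22}, so an invariant formulation has to be different.

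\medskip
\noindent
{\bf A model for all stacks.}
Let $p:\wT\to T$ be the universal covering, with kernel $\pi$, and write $N$ for the nerve. To a simplicial presheaf $X$ presenting $\cX$ we assign the strict quotient
\begin{equation}
\label{ModelInIntroduction}
\GRH_p(X)\;:=\;\big(\Map(N\pi,X)\times N\wT\big)\big/N\pi .
\end{equation}
We prove in Thm.~\ref{ModelTheorem} that this presents $\Lambda_T\cX$ for \emph{every} $\cX$ if $T$ is a torus, and for every $2$-truncated $\cX$ if $T$ is any connected Lie group. For a Lie groupoid and $T=S^1$ it is the nerve of the groupoid written down by Luecke. The proof uses only the universal property of cyclification. It also shows that Huan's groupoid for a compact Lie group action presents the cyclic inertia stack exactly when all stabilizers are finite (Cor.~\ref{HuanGroupoid}).

\medskip
\noindent
{\bf Constant loops as a fixed locus.}
In proper equivariant homotopy theory, a stack over $\BB T$ is probed by all homomorphisms $\phi:K\to T$ from compact Lie groups, and not just by the identity. Let $T$ be a torus. For every $\cX$ we prove that $c$ is a smooth homotopy equivalence on $\phi$-fixed loci whenever $\phi$ is surjective (Thm.~\ref{FixedLocusTheorem}). If $\cX$ is a separated differentiable stack, then $\Lambda_T\cX$ is moreover built from such probes. Together these facts give a universal property (Thm.~\ref{UniversalProperty}):
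\begin{center}
\emph{$\Lambda_T\cX$ is the $T$-fixed locus of $\Cyc_T\cX$ in proper equivariant homotopy theory.}
\end{center}
The statement on fixed loci fails for every non-surjective $\phi$ and for every non-abelian compact connected $T$ (Prop.~\ref{Sharpness}). The universal property fails without separatedness (Rem.~\ref{Separatedness}).

Passing to covers of the acting group is a known device for fixed loci of algebraic stacks \cite{AKLPR25}\cite{AJ24}; see \cite{Parasporo26} for fixed loci of differentiable stacks. Our local analysis extends the slice description of inertia spaces in \cite{FPS12} so as to include rotations.

\medskip
\noindent
{\bf Tate K-theory of the full cyclification.}
It follows that every cohomology theory which vanishes on non-surjective probes inverts $c$, for all $\cX$. Among multiplicative theories no others do (Thm.~\ref{Localization}). Tate K-theory has this vanishing property, and we obtain (Cor.~\ref{TateKTheory})
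\begin{equation}
\label{TateInIntroduction}
K^\ast_{\Tate}\big(\Cyc_{S^1}\cX\big)\;\cong\;\QEll^\ast(\cX)\otimes_{\ZZ[q^{\pm1}]}\ZZ((q))
\qquad\text{for every compact orbifold $\cX$.}
\end{equation}
The right side is orbifold Tate-elliptic cohomology \cite[(1.1)]{Huan18a}, so this confirms the expectation quoted above for compact orbifolds.

For isotropy of positive dimension the localization theorem still holds, but \eqref{TateInIntroduction} fails. Already for $\cX=\BB\mathrm{U}(1)$ the left side sees $H^1$ of the Tate curve (Ex.~\ref{CircleGroupExample}). In that generality we do not prove a comparison with the equivariant elliptic cohomology of \cite{GM23}\cite{DL25}.

\medskip
\noindent
{\bf Outline.}

\noindent In \S\ref{CyclicInertia} we prove that \eqref{ModelInIntroduction} presents the cyclic inertia stack.

\noindent In \S\ref{FixedLocus} we identify the cyclic inertia stack as a fixed locus of the cyclification.

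\noindent In \S\ref{TateSection} we deduce the localization theorem and compute Tate K-theory.

\noindent In \S\ref{Background} we fix notation and state the results quoted from the literature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic inertia $\infty$-stacks}
\label{CyclicInertia}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent In \S\ref{AlongCovering} we express both sides of \eqref{Comparison} through one universal property;

\noindent in \S\ref{TheModel} we define the model and prove that it is correct;

\noindent in \S\ref{Recovering} we specialize to the groupoids in the literature.

\smallskip
\noindent Throughout, $\HH$ is the $\infty$-topos of smooth $\infty$-stacks (Ntn.~\ref{SmoothStacks}) and $T$ is a connected Lie group.

\subsection{Cyclification along a covering}
\label{AlongCovering}

For a morphism $f:\cF\to\BB T$ and $\cX\in\HH$, consider the right base change $\Cyc_f\cX:=f_\ast(\cF\times\cX)\in\HH_{/\BB T}$. It is characterized by natural equivalences
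\begin{equation}
\label{Adjunction}
\HH_{/\BB T}\big(\cY,\,\Cyc_f\cX\big)\;\simeq\;\HH\big(\cY\times_{\BB T}\cF,\,\cX\big),
\end{equation}
and it is contravariant in $\cF$. Taking for $\cY$ the objects that factor through the base point shows that the fiber of $\Cyc_f\cX\to\BB T$ is $\Map(\mathrm{fib}(f),\cX)$. We use three cases.
\begin{enumerate}[label={\bf(\alph*)}]
\item The base point $\ast\to\BB T$ gives $\Cyc_T\cX$, by \cite[\S 2.2]{SS22}.
\item The projection from $\cF_T:=\BB T\times_{\BB\shape T}\ast$ gives $\Lambda_T\cX$. Indeed, $\Lambda_T\cX$ is by definition the pullback to $\BB T$ of the $\shape T$-cyclification of $\cX$. Maps into it from $\cY\to\BB T$ are therefore maps from $\cY\times_{\BB\shape T}\ast\simeq\cY\times_{\BB T}\cF_T$ to $\cX$. In these terms $c$ is restriction along $\ast\to\cF_T$.
\item A covering homomorphism $p:\wT\to T$ of connected Lie groups induces $\BB\wT\to\BB T$, and we write $\Cyc_p\cX$ for the result. The kernel $\pi$ of $p$ is discrete, central and finitely generated. The fiber of $\Cyc_p\cX$ is $\Map(\BB\pi,\cX)$.
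\end{enumerate}

\begin{lemma}[Shape versus universal covering]
\label{ShapeVersusCover}
Let $p$ be the universal covering. If $T$ is a torus, or if $\cX$ is $2$-truncated, then $\Lambda_T\cX\simeq\Cyc_p\cX$ over $\BB T$. Under this equivalence $c$ is restriction along $\ast\to\BB\wT$.
\end{lemma}
\begin{proof}
Consider the square of shape units
\[
\begin{tikzcd}[row sep=small]
\BB\wT \ar[r]\ar[d] & \BB\shape\wT \ar[d]\\
\BB T \ar[r] & \BB\shape T .
\end{tikzcd}
\]
On vertical fibers it induces the map $T\hq\wT\to\shape T\hq\shape\wT\simeq\shape(T\hq\wT)$. This is the shape unit of $T\hq\wT\simeq\BB\pi$, which is an equivalence because $\pi$ is discrete. So the square is cartesian, and its horizontal fibers agree. This yields a pointed morphism
\[
\cF_T\;\simeq\;\cF_{\wT}\longrightarrow\BB\wT
\]
over $\BB T$, whose fiber is $\shape\wT$.

If $T$ is a torus, this fiber is contractible and the morphism is an equivalence. In general the fiber is $2$-connected, since $\pi_2$ of a Lie group vanishes. Then every base change of the morphism is an equivalence on $2$-truncations, and so is inverted by $\HH(-,\cX)$ for $2$-truncated $\cX$. In both cases the claim follows from \eqref{Adjunction}.
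\end{proof}

\subsection{The extended inertia complex}
\label{TheModel}

Let $p:\wT\to T$ be a covering as in {\bf(c)}. Cartesian spaces $U$ are contractible, so the sequence
\[
1\to\pi\to C^\infty(U,\wT)\to C^\infty(U,T)\to1
\]
is exact. Hence the simplicial abelian group $N\pi$ acts freely on the simplicial presheaf $N\wT$ by multiplication, with quotient $NT$.

\begin{definition}[Extended inertia complex]
\label{ModelDefinition}
Let $X$ be a presheaf of Kan complexes on Cartesian spaces. Let $\Map(N\pi,X)$ be the objectwise function complex, with the translation action $(a\cdot f)(b):=f(b+a)$ of $N\pi$. We define
\[
\GRH_p(X)\;:=\;\big(\Map(N\pi,X)\times N\wT\big)\big/\big((a\cdot f,\,s)\sim(f,\,as)\big),
\]
and equip it with the projection $[f,s]\mapsto p(s)$ to $NT$.
\end{definition}

\begin{example}[The case of groupoids]
\label{GroupoidCase}
Let $X=N\cG$ for a presheaf of groupoids $\cG$, for instance a Lie groupoid. Then $\Map(N\pi,X)$ is the nerve of the functor groupoid. Its objects are pairs $(x,\rho)$ of an object $x$ and a homomorphism $\rho:\pi\to\mathrm{Aut}(x)$. Its morphisms are the $h:x\to x'$ that intertwine $\rho$ and $\rho'$. The group $\pi^k=(N\pi)_k$ acts on composable $k$-tuples componentwise, by $m\cdot h=h\rho(m)$. So $\GRH_p(N\cG)$ is the nerve of the groupoid with the same objects $(x,\rho)$ and with morphisms
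\begin{equation}
\label{GroupoidRelation}
[h,r]:(x,\rho)\to(x',\rho'),\qquad r\in\wT,\qquad [h\rho(m),\,r]=[h,\,mr]\quad\text{for }m\in\pi ,
\end{equation}
composed componentwise. For $p:\RR\to S^1$ this is the ``$B\ZZ$-quotient'' of the inertia groupoid in \cite[\S 2]{Luecke22}.
\end{example}

\begin{theorem}[The extended inertia complex models cyclic inertia]
\label{ModelTheorem}
Let $T$ be a connected Lie group with universal covering $p$, and let $X$ be a presheaf of Kan complexes presenting $\cX\in\HH$. Assume that $T$ is a torus, or that $X$ is objectwise $2$-truncated. Then
\[
\GRH_p(X)\to NT\qquad\text{presents}\qquad\Lambda_T\cX=\Map(\shape T,\cX)\hq T\;\to\;\BB T .
\]
This applies to every smooth $\infty$-stack when $T$ is a torus, and to every Lie groupoid for any $T$.
\end{theorem}
\begin{proof}
Combine Lem.~\ref{ShapeVersusCover} with Prop.~\ref{ModelAlongCover} below.
\end{proof}

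\begin{proposition}[Model for cyclification along a covering]
\label{ModelAlongCover}
Let $p$ be any covering as in {\bf(c)}, and let $X$ be a presheaf of Kan complexes presenting $\cX$. Assume that $\pi$ is free abelian, or that $X$ is objectwise $k$-truncated for some $k$. Then $\GRH_p(X)\to NT$ presents $\Cyc_p\cX\to\BB T$.
\end{proposition}
\begin{proof}
Put $Y:=\Map(N\pi,X)$. We first check that $Y$ presents $\Map(\BB\pi,\cX)$. If $\pi$ is free, then $B\pi$ is a torus. If $X$ is $k$-truncated, we may replace $B\pi$ by the $(k+1)$-skeleton of a model of finite type, both for $X$ and for $\cX$. In either case the mapping object is a finite homotopy limit, and stackification preserves it.

Since $N\pi$ acts freely on $N\wT$, there is an isomorphism
\begin{equation}
\label{Trivialization}
Y\times N\wT\;\xrightarrow{\ \cong\ }\;\GRH_p(X)\times_{NT}N\wT,\qquad(f,s)\mapsto\big([f,s],\,s\big).
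\end{equation}
Over each $U$, every simplex of $NT$ lifts to $N\wT$. By \eqref{Trivialization}, the projection $\GRH_p(X)\to NT$ therefore pulls back to $Y\times\Delta[n]$ over each $n$-simplex. So it is objectwise a Kan fibration, and its strict pullbacks are homotopy pullbacks.

Let $\mathcal{M}\to\BB T$ be the morphism that it presents. By \eqref{Trivialization}, the formula $(f,s)\mapsto f(0)$ defines a morphism
\[
e:\mathcal{M}\times_{\BB T}\BB\wT\longrightarrow\cX .
\]
Let $\tilde e:\mathcal{M}\to\Cyc_p\cX$ be its adjunct under \eqref{Adjunction}. It suffices to show that $\tilde e$ is an equivalence on the fibers over the base point of $\BB T$ (Fact \ref{FiberFacts}).

The fiber of $\GRH_p(X)$ is $Y$, embedded by $f\mapsto[f,1]$, and the fiber of $N\wT$ is $N\pi$. By naturality of \eqref{Adjunction}, the map induced by $\tilde e$ on fibers is adjunct to the restriction of $e$ to $Y\times N\pi$. We compute this restriction:
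\[
\begin{array}{lll}
e\big([f,1],\,a\big)&=\;e\big([(-a)\cdot f,\,a],\,a\big)&\step{by Def.~\ref{ModelDefinition}}\\[2pt]
&=\;\big((-a)\cdot f\big)(0)&\step{by definition of $e$}\\[2pt]
&=\;f(-a).&
\end{array}
\]
This is the evaluation map, precomposed with the inversion of $\BB\pi$. Its adjunct is the canonical map $Y\to\Map(\BB\pi,\cX)$ followed by an automorphism of the target. By the first paragraph, it is an equivalence after stackification.
\end{proof}

\begin{remark}[The truncation bound is optimal]
For $T=\mathrm{SU}(2)$ we have $\pi=1$, so the model has fiber $\cX$. For the $3$-truncated stack $\cX=\BB^3\ZZ$ this fiber is connected, while $\pi_0\Map(\shape T,\cX)=H^3(S^3;\ZZ)\neq0$.
\end{remark}

\subsection{Recovering the GRH orbifolds}
\label{Recovering}

Let $T=\RR^n/\ZZ^n$. For a homomorphism $\rho:\ZZ^n\to G$ to a Lie group, with centralizer $C_\rho$, put
\begin{equation}
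\label{LambdaRho}
\Lambda_\rho\;:=\;(C_\rho\times\RR^n)\big/\big\{(\rho(m)^{-1},m)\;\big|\;m\in\ZZ^n\big\}.
\end{equation}
This is an extension of $T$ by $C_\rho$, so it is a compact Lie group if $G$ is. For a $G$-space $X$ it acts on $X^\rho$ by $[h,r]\cdot x:=hx$. The groupoids of \cite{Huan18a}\cite{Huan18b} are unions of the quotients $X^\rho\hq\Lambda_\rho$.

\begin{corollary}[Range of validity of the skeletal formula]
\label{HuanGroupoid}
$\,$
\begin{enumerate}[label={\bf(\roman*)}]
\item If $G$ is discrete and $X$ is a diffeological $G$-space, then $\Lambda_T(X\hq G)\simeq\coprod_{[\rho]}X^\rho\hq\Lambda_\rho$, where $[\rho]$ runs over all conjugacy classes. The case $n=1$ is \eqref{OldTheorem}.
\item Let $G$ be compact, $X$ a smooth $G$-manifold, and $n\geq1$. There is a canonical monomorphism
\[
\coprod_{[\rho]\ \text{with finite image}}X^\rho\hq\Lambda_\rho\;\longrightarrow\;\Lambda_T(X\hq G),
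\]
and it is an equivalence if and only if all stabilizers of the action are finite.
\item In the situation of {\bf(ii)}, the summands with $\rho(k\ZZ^n)=1$ together present $\Cyc_{p_k}(X\hq G)$, for the covering $p_k:\RR^n/k\ZZ^n\to T$ with $k\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Ex.~\ref{GroupoidCase} to the action groupoid of $G$ on $X$. An object over $U$ is a smooth family of pairs $(x,\rho)$ with $x\in X^\rho$. By \eqref{GroupoidRelation}, the full subgroupoid on the objects with a given constant $\rho$ is the action groupoid of $\Lambda_\rho$ on $X^\rho$. Non-conjugate $\rho$ give non-isomorphic objects. So in each case the coproduct is a substack. It is the whole stack if and only if every family $\rho$ that occurs is locally conjugate to a constant family from the indexing set.

For discrete $G$ this holds because every smooth family is constant, which proves {\bf(i)}. For {\bf(iii)} use Prop.~\ref{ModelAlongCover}. Here $\rho$ is a family of homomorphisms out of the finite group $(\ZZ/k)^n$, and Fact \ref{Rigidity} applies.

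For {\bf(ii)}, suppose first that all stabilizers are finite. By the slice theorem their orders are locally bounded on $X$. So locally on $U$ the family $\rho$ factors through some $(\ZZ/k)^n$, and Fact \ref{Rigidity} applies again. Conversely, an infinite stabilizer contains a circle, and hence an element of infinite order. This gives a point outside the image.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic inertia as a fixed locus}
\label{FixedLocus}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent In \S\ref{FixedLoci} we compare the fixed loci of the two sides of \eqref{Comparison};

\noindent in \S\ref{UniversalSection} we characterize $\Lambda_T\cX$ by a universal property.

\smallskip
\noindent From now on $T$ is compact and $p:\wT\to T$ is its universal covering.

\subsection{Fixed loci of loop rotation}
\label{FixedLoci}

Let $\phi:K\to T$ be a homomorphism from a compact Lie group. The \emph{$\phi$-fixed locus} $\cY^\phi$ of a stack $\cY\to\BB T$ is the stack of maps $\BB K\to\cY$ over $\BB T$ (Ntn.~\ref{FixedNotation}). Put $\wK:=K\times_T\wT$. By \eqref{Adjunction} and Fact \ref{FiberFacts},
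\begin{equation}
\label{FixedFormulas}
(\Cyc_T\cX)^\phi\;\simeq\;\Map(T\hq K,\,\cX),
\qquad
(\Cyc_p\cX)^\phi\;\simeq\;\Map(\BB\wK,\,\cX).
\end{equation}
Suppose that $\phi$ is surjective, with kernel $J$. Then $T\hq K\simeq\BB J$. Whenever Lem.~\ref{ShapeVersusCover} applies, the comparison morphism on fixed loci is restriction along the inclusion $J\subset\wK$:
\begin{equation}
\label{ComparisonOnFixed}
c^\phi:\;\Map(\BB\wK,\cX)\longrightarrow\Map(\BB J,\cX).
\end{equation}

\begin{theorem}[Comparison of fixed loci]
\label{FixedLocusTheorem}
Let $T$ be a torus, $\cX\in\HH$ any smooth $\infty$-stack, and $\phi:K\to T$ a surjective homomorphism from a compact Lie group. Then
\[
c^\phi:(\Lambda_T\cX)^\phi\longrightarrow(\Cyc_T\cX)^\phi\;\simeq\;\Map(\BB\ker\phi,\,\cX)
\]
has a section $s$ such that $s\circ c^\phi$ is smoothly homotopic to the identity. In particular $\shape c^\phi$ is an equivalence.
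\end{theorem}
\begin{proof}
Identify $\wT$ with the Lie algebra $\ft$, so that $p=\exp$. Choose a linear section of $d\phi:\mathfrak{k}\to\ft$ and average it over the adjoint action of $K$. Since $K$ acts trivially on $\ft$, the result is a linear section $\xi$ whose image is fixed by $\mathrm{Ad}(K)$. So $\sigma:=\exp\circ\,\xi$ is a homomorphism from $\ft$ to the center of $K$, and $\phi\circ\sigma=p$. Therefore
\[
J\times\ft\longrightarrow\wK,\qquad(j,r)\mapsto\big(j\,\sigma(r),\,r\big)
\]
is an isomorphism of Lie groups that extends the inclusion of $J$.

Thus \eqref{ComparisonOnFixed} is the restriction map $\Map(\BB J\times\BB\ft,\cX)\to\Map(\BB J,\cX)$. Let $s$ be precomposition with the projection onto $\BB J$. It is a section of $c^\phi$.

Multiplication by $\lambda\in C^\infty(U,\RR)$ is an endomorphism of the group $C^\infty(U,\ft)$, naturally in $U$. This defines a morphism $\RR\times\BB\ft\to\BB\ft$ which is the identity at $\lambda=1$ and factors through the base point at $\lambda=0$. Precomposition with it gives
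\[
\RR\times\Map(\BB J\times\BB\ft,\cX)\longrightarrow\Map(\BB J\times\BB\ft,\cX),
\]
which is $s\circ c^\phi$ at $\lambda=0$ and the identity at $\lambda=1$. The last claim follows because shape preserves products and $\shape\RR\simeq\ast$.
\end{proof}

\begin{proposition}[Both hypotheses are necessary]
\label{Sharpness}
The map $\shape c^\phi$ is not an equivalence in either of the following cases:
\begin{enumerate}[label={\bf(\roman*)}]
\item $T$ is a torus, $\phi$ is not surjective, and $\cX$ is the manifold $\mathrm{U}(1)$;
\item $T$ is not abelian, $\phi=\mathrm{id}_T$, and $\cX=\BB T$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf(i)} The effect on $\pi_1$ of a map $T\to\mathrm{U}(1)$ is invariant under translation and is locally constant in smooth families. So it defines a morphism to a discrete set,
\begin{equation}
\label{Winding}
\omega:\Cyc_T\mathrm{U}(1)\longrightarrow\mathrm{Hom}(\pi_1T,\ZZ).
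\end{equation}
We have $\omega\circ c=0$, because $\Map(\shape T,\mathrm{U}(1))\simeq\mathrm{U}(1)$ consists of the constant maps. Since $\phi(K)$ is a proper closed subgroup, some non-trivial character $\chi$ of $T$ is trivial on it. By \eqref{FixedFormulas}, $\chi$ is a $\phi$-fixed point of the cyclification, and $\omega(\chi)\neq0$. So $\shape c^\phi$ is not surjective on $\pi_0$.

{\bf(ii)} The target of $c^\phi$ is $\BB T$, whose shape is connected. The source is $\Map(\BB\wT,\BB T)$, the stack of smooth families of homomorphisms $f:\wT\to T$ up to conjugation. The commutator subgroup $S\subset\wT$ is compact, semisimple and non-trivial. Let
\[
d(f):=\int_S\mathrm{tr}\big(\mathrm{Ad}(f(z))\big)\,dz
\]
be the dimension of the subspace of $\ft$ fixed by $f(S)$. This function is smooth in families, integer-valued and invariant under conjugation. So it is a morphism to the discrete set $\ZZ$. It takes the value $\dim T$ on the trivial homomorphism and the smaller value $\dim Z(T)$ on $p$. Hence the shape of the source is disconnected.
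\end{proof}

For orbifolds, neither the homotopy nor the commutativity of $T$ is needed.

\begin{proposition}[Discrete isotropy]
\label{DiscreteIsotropy}
Let $\cX$ be presented by a Lie groupoid $\cG$ with discrete isotropy groups. For every compact connected $T$ and every surjective $\phi$, the morphism $c^\phi$ is an equivalence of stacks.
\end{proposition}
\begin{proof}
Let $L$ be a Lie group. Locally on $U$, a $U$-point of $\Map(\BB L,\cX)$ consists of smooth maps $x:U\to\cG_0$ and $f:U\times L\to\cG_1$ such that each $f(u,-)$ is a homomorphism to the isotropy group of $x(u)$. That group is discrete, so $f$ factors through $U\times\pi_0L$. Hence $\Map(\BB L,\cX)\simeq\Map(\BB\pi_0L,\cX)$.

Now $\wK/J\cong\wT$ is connected and simply connected, so $\pi_0J\to\pi_0\wK$ is an isomorphism. Therefore \eqref{ComparisonOnFixed} is an equivalence.
\end{proof}

\begin{remark}[Twisted sectors as fixed loci]
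For the $k$-fold covering $\phi:S^1\to S^1$, formula \eqref{FixedFormulas} gives $\Map(\BB(\ZZ/k),\cX)$. The case $k=1$ is the observation of \cite[Rem.~2.4]{SS22}. For an orbifold these loci exhaust the inertia stack as $k$ varies. They are the smooth analogues of the mapping stacks used to define orbifold inertia in \cite{FPSS25}.
\end{remark}

\subsection{The universal property}
\label{UniversalSection}

Let $T=\RR^n/\ZZ^n$. The proper homotopy type $\Pi\cY$ of a stack $\cY\to\BB T$ is the presheaf $\phi\mapsto\shape\cY^\phi$ on $\cC:=\Glo_{/\BB T}$ (Ntn.~\ref{ProperTypes}, Lem.~\ref{ValuesOfPi}).

\begin{definition}[Proper fixed locus]
\label{ProperFixedLocus}
Let $i:\cC^{\mathrm{s}}\hookrightarrow\cC$ be the full subcategory of surjective homomorphisms. The \emph{proper $T$-fixed locus} of $P\in\PSh(\cC)$ is the counit $i_!\,i^\ast P\to P$, where $i_!$ is left Kan extension.
\end{definition}

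The functor $i_!$ is fully faithful. Its essential image is closed under colimits and is generated by the objects of $\cC^{\mathrm{s}}$. So the proper fixed locus is the universal approximation of $P$ by cells $\BB K$ with $K$ surjecting onto $T$. For a $T$-manifold $Y$ and $P=\Pi(Y\hq T)$ it is $\Pi(Y^T\times\BB T)$, which explains the name.

\begin{theorem}[Cyclic inertia is the proper fixed locus of the cyclification]
\label{UniversalProperty}
Let $T$ be a torus and $\cX$ a separated differentiable stack, that is, the stack of a proper Lie groupoid. Then $c$ exhibits
\[
\Pi\,\Lambda_T\cX\;\simeq\;i_!\,i^\ast\,\Pi\,\Cyc_T\cX .
\]
\end{theorem}
\begin{proof}
By Thm.~\ref{FixedLocusTheorem}, $i^\ast\Pi c$ is an equivalence. It remains to show that $\Pi\Lambda_T\cX$ lies in the essential image of $i_!$.

By Prop.~\ref{LocalStructure} below, $\Lambda_T\cX$ is covered by substacks $W\hq L$, where $L$ is compact and a closed central subgroup $Z\subset L$ surjects onto $T$ and acts trivially on the sheaf $W$. A finite intersection of these is a substack of one of them. So it has the form $W'\hq L$ for an invariant subsheaf $W'\subset W$. By Lem.~\ref{Cells} below, each $\Pi(W'\hq L)$ is a colimit of objects $\BB H$ with $Z\subset H$, and these lie in $\cC^{\mathrm{s}}$. By Lem.~\ref{Covers}, $\Pi\Lambda_T\cX$ is a colimit of such $\Pi(W'\hq L)$.
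\end{proof}

\begin{remark}[Separatedness cannot be dropped]
\label{Separatedness}
Take $\cX=\BB\ZZ$ and $T=S^1$. By Cor.~\ref{HuanGroupoid}, $\Lambda_T\cX$ has a component $\BB\Lambda_g$ for $g=1\in\ZZ$, and $\Lambda_g\cong\RR$. No compact group surjects onto $S^1$ through $\RR$. So this non-empty component contributes nothing to $i^\ast\Pi\Lambda_T\cX$, and $\Pi\Lambda_T\cX$ is not in the image of $i_!$.
\end{remark}

It remains to prove the two statements used for Thm.~\ref{UniversalProperty}. We write $I:=\Map(\BB\ZZ,-)$ for the inertia stack, so that the fiber of $\Lambda_T\cX\to\BB T$ is the iterate $I^n\cX$.

\begin{lemma}[Slices of inertia]
\label{InertiaSlice}
Let $G$ be a compact Lie group and $W$ an invariant subset of a finite-dimensional real representation $V$. Let $g\in G$ have centralizer $C$, with Lie algebra $\fc$. For a sufficiently small $C$-invariant open ball $B\subset\fc$ around $0$, put
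\[
W_1:=\big\{(v,w)\in B\times W\;\big|\;gw=w,\ v\cdot w=0\big\}\;\subset\;\fc\oplus V .
\]
Then $(v,w)\mapsto(w,\,g\exp v)$ exhibits $W_1\hq C$ as an open substack of $I(W\hq G)$.
\end{lemma}
\begin{proof}
Apply the slice theorem to the conjugation action of $G$ on itself, using a bi-invariant metric. For small $B$, the map $G\times_CB\to G$, $[k,v]\mapsto k\,g\exp(v)\,k^{-1}$, is an open embedding. So $B\hq C$ is an open substack of $G\hq G$. Its preimage in $I(W\hq G)=\{(w,g')\mid g'w=w\}\hq G$ is
\[
\{(v,w)\in B\times W\mid g\exp(v)\,w=w\}\hq C .
\]
The operators $g$ and $v$ commute and are simultaneously diagonalizable on $V\otimes\mathbb{C}$. The eigenvalues of $g\exp v$ have the form $\lambda e^{\mathrm{i}\theta}$. Here $\lambda$ is one of the finitely many eigenvalues of $g$, and $|\theta|$ is uniformly small when $B$ is small. Such a product equals $1$ only if $\lambda=1$ and $\theta=0$. Hence $g\exp(v)w=w$ holds if and only if $gw=w$ and $v\cdot w=0$.
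\end{proof}

\begin{proposition}[Local structure of cyclic inertia]
\label{LocalStructure}
Let $\cX$ be a separated differentiable stack. Then $\Lambda_T\cX$ is covered by substacks which are equivalent over $\BB T$ to quotients $W\hq\Lambda_\rho$. Here $\Lambda_\rho$ is a compact Lie group of the form \eqref{LambdaRho}, and the closure $Z$ of the image of $\RR^n$ in $\Lambda_\rho$ acts trivially on $W$. The group $Z$ is central and surjects onto $T$.
\end{proposition}
\begin{proof}
For a substack $\cU\subset\cX$ we have $I^n\cU\simeq I^n\cX\times_\cX\cU$, as in the proof of Lem.~\ref{Covers}. So a cover of $\cX$ by substacks induces a cover of $\Lambda_T\cX$ by substacks (Fact \ref{FiberFacts}). By Fact \ref{Linearization} we may therefore assume that $\cX=V\hq G$, for a representation $V$ of a compact Lie group $G$.

\smallskip
\noindent{\bf Step 1: charts on the fiber.}
Let $\rho:\ZZ^n\to G$ be given by commuting elements $g_1,\dots,g_n$, and let $C_j$ be the centralizer of $g_1,\dots,g_j$. Apply Lem.~\ref{InertiaSlice} $n$ times. In step $j$, apply it to the $C_{j-1}$-space produced by the previous step and to the element $g_j\in C_{j-1}$. We obtain an open substack
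\[
W\hq C\;\subset\;I^n(V\hq G),\qquad C:=C_n=C_\rho .
\]
The points of $W$ are the tuples $(v_1,\dots,v_n,w)$ in which $v_j$ lies in a small ball in $\mathrm{Lie}(C_j)$, and $(v_1,\dots,v_{j-1},w)$ is fixed by $g_j$ and annihilated by $v_j$.

It follows that all $v_j$ lie in $\fc=\mathrm{Lie}(C)$, commute with each other and annihilate $w$, and that $w\in V^\rho$. Regard $(v_1,\dots,v_n)$ as a linear map $v:\RR^n\to\fc$. The embedding sends $(v,w)$ to $(w,\rho_v)$, where
\[
\rho_v(m):=\rho(m)\exp v(m).
\]
Its image contains all points $(w,\rho)$ with $w\in V^\rho$. So these open substacks cover $I^n(V\hq G)$ as $\rho$ varies.

\smallskip
\noindent{\bf Step 2: adding rotations.}
By Thm.~\ref{ModelTheorem} and Ex.~\ref{GroupoidCase}, the chart of Step 1 gives a substack of $\Lambda_T(V\hq G)$, and these substacks cover. It is presented by the groupoid with objects $y=(v,w)\in W$ and morphisms
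\[
[h,r]_y:y\to hy,\qquad h\in C,\ \ r\in\RR^n,\qquad[h\rho_v(m),\,r]_y=[h,\,r+m]_y .
\]
The group $\rho(\ZZ^n)$ acts trivially on $\fc^n\oplus V^\rho\supset W$. So $\Lambda_\rho$ acts on this representation by $[h,r]\cdot y:=hy$, and it preserves $W$. The image of $\RR^n$ acts trivially, and hence so does its closure $Z$. We map the groupoid above to the action groupoid of $\Lambda_\rho$ on $W$ by the identity on objects and by
\[
\Theta:\;[h,r]_y\;\longmapsto\;\big([h\exp v(r),\,r],\;y\big).
\]
We check three things.
\begin{itemize}
\item The map $(h,r)\mapsto(h\exp v(r),r)$ is a diffeomorphism of $C\times\RR^n$ that depends smoothly on $y$. With $h':=h\exp v(r+m)$, it sends $(h\rho_v(m),r)$ to $(h'\rho(m),r)$ and $(h,r+m)$ to $(h',r+m)$. So it carries the equivalence relation above to the one defining $\Lambda_\rho$, and $\Theta$ is well defined and bijective on smooth families.
\item The element $\exp v(r)$ fixes $y$, so $\Theta$ preserves targets.
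\item The first component of $hy$ is $\mathrm{Ad}_hv$, and
\[
\big(h_2\exp(\mathrm{Ad}_hv(r_2))\big)\cdot\big(h\exp v(r)\big)\;=\;h_2h\exp v(r_2+r).
\]
So $\Theta$ preserves composition.
\end{itemize}
Finally, $\Theta$ does not change $r$, so it is an isomorphism over $\BB T$.
\end{proof}

The argument for the next lemma adapts Rezk's reflection of $\Glo_{/\BB L}$ onto the orbit category of $L$ \cite{Rezk14}, which is the case $Z=1$.

\begin{lemma}[Cells of a quotient stack]
\label{Cells}
Let $L$ be a compact Lie group, $Z\subset L$ a closed central subgroup, and $W$ a sheaf of sets with an $L$-action that is trivial on $Z$. Then $\Pi(W\hq L)$ is a colimit, over $\BB L$, of objects $\BB H$ for closed subgroups $Z\subset H\subset L$.
\end{lemma}
\begin{proof}
Let $j:\cD'\hookrightarrow\cD:=\Glo_{/\BB L}$ be the full subcategory of these $\BB H$. For $\psi:K\to L$, let $u_\psi$ be the evident morphism in $\cD$ from $\psi$ to the subgroup $\psi(K)Z$. By Lem.~\ref{ValuesOfPi}, the presheaf $P_W:=\Pi(W\hq L)$ on $\cD$ sends $u_\psi$ to the map
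\[
\shape W^{\psi(K)Z}\longrightarrow\shape W^{\psi(K)} .
\]
This is an equivalence, since $Z$ acts trivially on $W$.

For $W=L/H$ with $Z\subset H$, the presheaf $P_W$ is represented by $\BB H$. So all objects of $\cD'$ are local with respect to the $u_\psi$. Hence $j$ has a left adjoint $\ell$, with units $u_\psi$.

For general $W$ we conclude that $P_W\simeq\ell^\ast j^\ast P_W$. The functor $\ell^\ast$ preserves colimits. By adjunction, it sends the presheaf on $\cD'$ represented by $\BB H$ to the presheaf on $\cD$ represented by $\BB H$. Writing $j^\ast P_W$ as a colimit of representables proves the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tate K-theory of cyclified stacks}
\label{TateSection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we turn Thm.~\ref{FixedLocusTheorem} into a localization theorem, in the manner of Segal \cite{Segal68} and of Kitchloo and Morava \cite{KM04}. Let $T=\RR^n/\ZZ^n$ with $n\geq1$.

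\begin{definition}[Tate-local cohomology]
For $\cY\to\BB T$, let $\El(\cY)$ be the $\infty$-category of \emph{probes} $\BB K\to\Pi\cY$, with $K$ a compact Lie group. A probe is \emph{surjective} if the induced homomorphism $K\to T$ is.

A \emph{coefficient system} on $\cY$ is a functor $E$ from $\El(\cY)^{\mathrm{op}}$ to spectra. Its cohomology is $E(\cY):=\lim E$. We call $E$ \emph{Tate-local} if it vanishes on all probes that are not surjective.
\end{definition}

Coefficient systems pull back along morphisms of stacks. Those pulled back from $\BB T$ are the untwisted theories, and these turn colimits of proper homotopy types into limits. General coefficient systems allow for twists.

\begin{theorem}[Localization to cyclic inertia]
\label{Localization}
$\,$
\begin{enumerate}[label={\bf(\roman*)}]
\item For every $\cX\in\HH$ and every Tate-local coefficient system $E$ on $\Cyc_T\cX$, the restriction
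\[
c^\ast:E(\Cyc_T\cX)\longrightarrow E(\Lambda_T\cX)
\]
is an equivalence.
\item Conversely, let $E$ be a coefficient system on $\BB T$ with values in associative ring spectra. If $c^\ast$ is an equivalence for the manifold $\cX=\mathrm{U}(1)$, then $E$ is Tate-local.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf(i)} Let $\El^{\mathrm{s}}(\cY)\subset\El(\cY)$ be the full subcategory of surjective probes. If there is a morphism from a surjective probe to another probe, then the latter is surjective too. So the right Kan extension of $E|_{\El^{\mathrm{s}}(\cY)}$ is given at a non-surjective probe by an empty limit, which is $0$. Hence a Tate-local $E$ is the right Kan extension of its restriction, and
\begin{equation}
\label{OnlySurjective}
E(\cY)\;\simeq\;\lim_{\El^{\mathrm{s}}(\cY)^{\mathrm{op}}}E .
\end{equation}
By Thm.~\ref{FixedLocusTheorem} and Lem.~\ref{ValuesOfPi}, $c$ induces an equivalence $\El^{\mathrm{s}}(\Lambda_T\cX)\simeq\El^{\mathrm{s}}(\Cyc_T\cX)$. The claim follows.

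{\bf(ii)} Use \eqref{Winding} to write $\Cyc_T\mathrm{U}(1)=\cY_0\sqcup\cY'$, with $\cY_0=\omega^{-1}(0)$. The morphism $c$ factors through $\cY_0$. By Lem.~\ref{Covers}, $c^\ast$ then factors through the projection $E(\cY_0)\times E(\cY')\to E(\cY_0)$. As $c^\ast$ is an equivalence, $E(\cY')=0$.

If $\phi:K\to T$ is not surjective, the proof of Prop.~\ref{Sharpness} gives a morphism $\BB K\to\cY'$ over $\BB T$. It induces a unital ring map $0\to E(\phi)$, so $E(\phi)=0$.
\end{proof}

\begin{definition}[Tate K-theory]
\label{TateDefinition}
Let $\KU$ be equivariant complex K-theory (Fact \ref{KTheory}), so that $\pi_0\KU(\BB T)$ is the representation ring $R(T)$. Let $M$ be a $\KU(\BB T)$-module with $\pi_1M=0$. Assume that $A:=\pi_0M$ is flat over $R(T)$, and that $1-\chi$ acts invertibly on $A$ for every non-trivial character $\chi$ of $T$. We define a coefficient system on $\BB T$ by
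\[
K_M(\phi:K\to T)\;:=\;\KU(\BB K)\otimes_{\KU(\BB T)}M ,
\]
and we put $K_M^\ast(\cY):=\pi_{-\ast}K_M(\cY)$.
\end{definition}

For every $T$, one such $M$ is the localization of $\KU(\BB T)$ at all the $1-\chi$. For $T=S^1$ we have $R(T)=\ZZ[q^{\pm1}]$, and we may take $M=\KU((q))$ as in \cite{DL25}. Indeed, $\ZZ((q))$ is flat over $\ZZ[q^{\pm1}]$, and $1-q^k$ is a unit in it for $k\neq0$. We write $K_{\Tate}$ for this case. It follows the prescription of \cite{KM04}: extend coefficients on finite complexes, then pass to the limit.

\begin{corollary}[Tate K-theory of the cyclification]
\label{TateKTheory}
$\,$
\begin{enumerate}[label={\bf(\roman*)}]
\item For every $\cX\in\HH$ we have $K_M(\Cyc_T\cX)\simeq K_M(\Lambda_T\cX)$.
\item Let $\cX$ be any compact orbifold. Write $\cX\simeq X\hq G$, for a compact Lie group $G$ acting with finite stabilizers on a compact manifold $X$ (Fact \ref{Pardon}). Then
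\[
K^\ast_M(\Cyc_T\cX)\;\cong\;\Big(\bigoplus_{[\rho:\ZZ^n\to G]}K^\ast_{\Lambda_\rho}(X^\rho)\Big)\otimes_{R(T)}A ,
\]
and only finitely many summands are non-zero. For $T=S^1$ the direct sum is $\QEll^\ast(\cX)$, so \eqref{TateInIntroduction} holds.
\end{enumerate}
\end{corollary}
\begin{proof}
{\bf(i)} By flatness, $\pi_0K_M(\phi)=R(K)\otimes_{R(T)}A$ and $\pi_1K_M(\phi)=0$. If $\phi$ is not surjective, some non-trivial character $\chi$ is trivial on its image. Then $1-\chi$ acts as zero on $R(K)$ and invertibly on $A$, so $K_M(\phi)=0$. Thus $K_M$ is Tate-local, and Thm.~\ref{Localization} applies.

{\bf(ii)} A compact $G$-manifold has finitely many orbit types, and here the stabilizers are finite. So only finitely many $[\rho]$ have $X^\rho\neq\varnothing$, and these have finite image. Each $X^\rho$ is a compact $\Lambda_\rho$-manifold. We obtain
\[
\begin{array}{lll}
K_M(\Cyc_T\cX)&\simeq\;K_M(\Lambda_T\cX)&\step{by {\bf(i)}}\\[3pt]
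&\simeq\;\bigoplus_{[\rho]}K_M(X^\rho\hq\Lambda_\rho)&\step{by Cor.~\ref{HuanGroupoid} and Lem.~\ref{Covers}}\\[3pt]
&\simeq\;\bigoplus_{[\rho]}\KU(X^\rho\hq\Lambda_\rho)\otimes_{\KU(\BB T)}M&\step{by Fact \ref{KTheory}.}
\end{array}
\]
The last step uses that the tensor product commutes with finite limits. Now take homotopy groups and use flatness. For $n=1$, the direct sum is the definition of quasi-elliptic cohomology \cite[\S 3]{Huan18a}.
\end{proof}

\begin{example}[Isotropy of positive dimension]
\label{CircleGroupExample}
Let $T=S^1$ and $\cX=\BB\mathrm{U}(1)$. By Ex.~\ref{GroupoidCase}, $\Lambda_T\cX$ has objects $g\in\mathrm{U}(1)$, with automorphisms $[h,r]$ subject to $[hg,r]=[h,r+1]$. Over an open arc $O\subset\mathrm{U}(1)$, choose a branch $g=e^{2\pi\mathrm{i}t}$. Then
\[
[h,r]\;\longmapsto\;(z,q):=\big(h\,e^{2\pi\mathrm{i}tr},\;e^{2\pi\mathrm{i}r}\big)
\]
identifies the corresponding substack with $O\times\BB(\mathrm{U}(1)\times S^1)$. Replacing $t$ by $t+1$ replaces $z$ by $qz$.

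Cover $\mathrm{U}(1)$ by two arcs. By Cor.~\ref{TateKTheory} and Lem.~\ref{Covers}, the groups $K^0_{\Tate}$ and $K^1_{\Tate}$ of the cyclification are the kernel and the cokernel of
\[
\ZZ((q))[z^{\pm1}]\longrightarrow\ZZ((q))[z^{\pm1}],\qquad z^k\longmapsto(q^k-1)\,z^k .
\]
Since $q^k-1$ is a unit for $k\neq0$, we find
\[
K^0_{\Tate}\big(\Cyc_{S^1}\BB\mathrm{U}(1)\big)\;\cong\;\ZZ((q))\;\cong\;K^1_{\Tate}\big(\Cyc_{S^1}\BB\mathrm{U}(1)\big).
\]
These are the groups $H^0$ and $H^1$ of the structure sheaf of the Tate curve, in agreement with the circle-equivariant elliptic cohomology of a point \cite{GM23}. By contrast, $\QEll^\ast_{\mathrm{U}(1)}(\ast)$ is a product of representation rings and vanishes in odd degrees. So \eqref{TateInIntroduction} does not extend to this stack.
\end{example}

\begin{remark}[Conclusion]
By \eqref{OnlySurjective} and \eqref{FixedFormulas}, the functor $\cX\mapsto K_{\Tate}(\Cyc_{S^1}\cX)$ is computed from the spaces $\shape\Map(\BB J,\cX)$ for compact Lie groups $J$. So it inverts equivalences of proper homotopy types, and by Lem.~\ref{Covers} it satisfies descent for covers by substacks. It is thus a cohomology theory on all smooth $\infty$-stacks that extends the Tate-elliptic cohomology of compact orbifolds.

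For isotropy of positive dimension we have compared it with the theory of \cite{GM23}\cite{DL25} only in Ex.~\ref{CircleGroupExample}. With twists, a finer completion than Def.~\ref{TateDefinition} is needed in that case \cite{Luecke22}. Thm.~\ref{Localization} applies to any completion that is given by a Tate-local coefficient system.
\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Technical background}
\label{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Smooth stacks}

\begin{notation}[Smooth $\infty$-stacks, cf.\ {\cite[\S A.2]{SS22}}]
\label{SmoothStacks}
We write $\HH$ for the $\infty$-topos of sheaves on the site of Cartesian spaces $U$ and smooth maps. Its hom-spaces are $\HH(-,-)$ and its mapping stacks are $\Map(-,-)$. Every object is presented by a presheaf of Kan complexes, and stackification preserves finite homotopy limits. For a Lie group $G$, the presheaf $NG:U\mapsto N\big(C^\infty(U,G)\big)$ presents $\BB G$. All Lie groups, including $S^1$, carry their smooth structure.

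The shape $\shape$ preserves colimits and finite products, and sends a manifold to its homotopy type. In particular $\shape(\cY\hq G)\simeq\shape\cY\hq\shape G$.

A \emph{substack} is a monomorphism. It is \emph{open} if its preimage under every map from a Cartesian space is an open subset. A family of substacks is a \emph{cover} if it is jointly an effective epimorphism. For open substacks it suffices that every point lies in one of them. A subset of a manifold is regarded as the sheaf of smooth maps to the manifold with values in that subset.
\end{notation}

\begin{fact}[Fibers over classifying stacks]
\label{FiberFacts}
The base point $\ast\to\BB T$ is an effective epimorphism. Hence equivalences, monomorphisms and effective epimorphisms over $\BB T$ are detected on fibers \cite[\S 6.2.3]{Lurie09}. For homomorphisms of Lie groups $K\to T\leftarrow S$, we have $\BB K\times_{\BB T}\ast\simeq T\hq K$. If one of the two homomorphisms is surjective, then $\BB K\times_{\BB T}\BB S\simeq\BB(K\times_TS)$.
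\end{fact}

\begin{fact}[Rigidity of homomorphisms; for a proof see {\cite[\S 1]{Parasporo26}}]
\label{Rigidity}
Let $K$ be a compact Lie group and $L$ a Lie group. Every smooth family of homomorphisms $K\to L$ is locally conjugate, by a smooth family in $L$, to a constant family. Hence $\Map(\BB K,\BB L)\simeq\coprod_{[\psi]}\BB C_\psi$, where $[\psi]$ runs over the conjugacy classes of homomorphisms and $C_\psi$ is the centralizer.
\end{fact}

\begin{fact}[Linearization, after Weinstein and Zung; {\cite{CS13}\cite[\S 2.1]{CCL24}}]
\label{Linearization}
Every separated differentiable stack is covered by open substacks $V\hq G$, where $V$ is a finite-dimensional representation of a compact Lie group $G$.
\end{fact}

\begin{fact}[Presentation of orbifolds, {\cite[Cor.~1.3]{Pardon22}}]
\label{Pardon}
Every compact smooth orbifold is the quotient stack of a compact manifold by a smooth action of a compact Lie group with finite stabilizers.
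\end{fact}

\subsection{Proper homotopy types}

\begin{notation}[Fixed loci]
\label{FixedNotation}
For $\cY\to\BB L$ and a homomorphism $\psi:K\to L$, let $\cY^\psi$ be the fiber of $\Map(\BB K,\cY)\to\Map(\BB K,\BB L)$ over $\BB\psi$. Thus $\HH(\mathcal{Z},\cY^\psi)\simeq\HH_{/\BB L}(\mathcal{Z}\times\BB K,\,\cY)$. If $\cY=W\hq L$ for a sheaf of sets $W$, then $\cY^\psi$ is the fixed subsheaf $W^{\psi(K)}$.
\end{notation}

\begin{notation}[Proper homotopy types, {\cite{GH07}\cite{Rezk14}\cite{CCL24}}]
\label{ProperTypes}
Applying $\shape$ to the mapping stacks of $\HH$ gives a new $\infty$-category with the same objects. Its full subcategory on the $\BB K$, for compact Lie groups $K$, is the global orbit category $\Glo$. The restricted Yoneda embedding gives the \emph{proper} (or \emph{global}) \emph{homotopy type}
\[
\Pi:\HH\to\PSh(\Glo),\qquad(\Pi\cY)(\BB K)=\shape\Map(\BB K,\cY).
\]
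We identify $\BB K$ with the representable presheaf $\Pi\BB K$, and $\PSh(\Glo)_{/\BB L}$ with $\PSh(\Glo_{/\BB L})$.
\end{notation}

\begin{lemma}[Values of the proper homotopy type]
\label{ValuesOfPi}
Let $L$ be a compact Lie group and $\cY\to\BB L$ a morphism. As a presheaf on $\Glo_{/\BB L}$, the object $\Pi\cY$ has the value $\shape\cY^\psi$ at $\psi:K\to L$.
\end{lemma}
\begin{proof}
By Fact \ref{Rigidity}, the morphism $\Map(\BB K,\cY)\to\Map(\BB K,\BB L)$ is the coproduct of the morphisms $\cY^\psi\hq C_\psi\to\BB C_\psi$. Its shape is the coproduct of the morphisms $\shape\cY^\psi\hq\shape C_\psi\to\BB\shape C_\psi$, and these have fibers $\shape\cY^\psi$.
\end{proof}

\begin{lemma}[Descent for covers]
\label{Covers}
If $\{\cU_a\}$ is a cover of $\cY$ by substacks, then
\[
\Pi\cY\;\simeq\;\operatorname*{colim}_{[k]\in\Delta^{\mathrm{op}}}\;\coprod_{a_0,\dots,a_k}\Pi\big(\cU_{a_0}\cap\dots\cap\cU_{a_k}\big).
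\]
\end{lemma}
\begin{proof}
For any Lie group $K$, the morphism $U\to U\times\BB K$ is an effective epimorphism. So a map $U\times\BB K\to\cY$ factors through a substack $\cU$ if and only if its restriction to $U$ does. That is,
\[
\Map(\BB K,\cU)\;\simeq\;\Map(\BB K,\cY)\times_\cY\cU .
\]
Hence the $\Map(\BB K,\cU_a)$ form a cover of $\Map(\BB K,\cY)$, whose intersections are the mapping stacks into the intersections. So $\Map(\BB K,\cY)$ is the colimit of the \v{C}ech nerve of this cover, and $\shape$ preserves that colimit.
\end{proof}

\begin{fact}[Equivariant K-theory, {\cite[\S 6.4]{Schwede18}\cite[\S 4]{GM23}}; with {\cite{Illman83}\cite{Rezk14}}]
\label{KTheory}
There is a functor $\KU$ from $\Glo^{\mathrm{op}}$ to commutative ring spectra, extended to $\PSh(\Glo)$ by sending colimits to limits, with the following property. Let $Y$ be a compact smooth $G$-manifold, for a compact Lie group $G$. Then $\Pi(Y\hq G)$ is built by finitely many colimit steps, each finite, from objects $\BB H$ with $H\subset G$ closed. The spectrum $\KU(Y\hq G):=\KU\big(\Pi(Y\hq G)\big)$ has homotopy groups $K_G^{-\ast}(Y)$, compatibly with products and with restriction along homomorphisms.
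\end{fact}

\end{document}
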